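\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Kb}{\overline{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
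\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\MaxSpec}{MaxSpec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Discriminant ideals and the square of the antipode]
{Discriminant ideals of Cayley--Hamilton Hopf algebras and the square of the antipode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(H,C,\tr)$ be a finitely generated Cayley--Hamilton Hopf algebra in characteristic $0$. The zero set of its lowest discriminant ideal is known when the identity fiber is basic or, more generally, has the Chevalley property. We compute the ideal itself in these cases: it is the intersection of $C$ with the ideal of $H$ generated by the image of $S^2-\id$. In particular, it is a radical Hopf ideal and does not depend on the trace. For the regular trace, the discriminant ideals that follow it are its powers, in a range which is sharp. These results are deduced from theorems that hold for every identity fiber, including an orbit--stabilizer formula for irreducible modules, a congruence for the level of the lowest discriminant ideal, and a characterization of the Chevalley property by that level. Finally, we show that when the identity fiber is unrestricted, every nonempty affine scheme of finite type is cut out by the lowest discriminant ideal of a prime, pointed Cayley--Hamilton Hopf algebra.
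\end{abstract}
\maketitle

\section{Introduction}
\subsection{Discriminant ideals of module finite Hopf algebras}
Throughout the paper $\kk$ is an algebraically closed field of characteristic $0$, and we work in the following setting:
\medskip

(FinHopf) \emph{$H$ is an affine Hopf $\kk$-algebra, which is a finite module over a central Hopf subalgebra $C$.}
\medskip

\noindent
We identify the points of the algebraic group $G:=\MaxSpec C$ with the characters $g:C\to\kk$, and write $\mm_g:=\ker g$. The \emph{fiber algebras} $H_g:=H/\mm_gH$ are finite dimensional. The fiber over the identity $e\in G$ is a Hopf algebra, denoted by $K:=H_e$.

Let $\tr:H\to C$ be a trace making $(H,C,\tr)$ a Cayley--Hamilton Hopf algebra in the sense of \cite{DPRR}. The regular trace is always one such trace, see Section \ref{sec:fib}. The \emph{discriminant ideals} and the \emph{modified discriminant ideals} are the following ideals of $C$:
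\[
D_k:=\big(\det[\tr(a_ia_j)]_{i,j=1}^k \mid a_i\in H\big),\quad
MD_k:=\big(\det[\tr(a_ib_j)]_{i,j=1}^k \mid a_i,b_j\in H\big).
\]
Brown and Yakimov \cite[Theorem 4.1(b)]{BY} proved that both have the zero set
\begin{equation}\label{BY}
\VV_k=\{g\in G\mid \Sd(g)<k\},\quad\text{where}\quad \Sd(g):=\sum_{V\in\Irr(H_g)}\dim(V)^2 .
\end{equation}
The \emph{lowest discriminant ideal} is the first proper one. Its \emph{level} is
\[
\ell:=1+\min_{g\in G}\Sd(g).
\]

Mi, Wu and Yakimov \cite{MWY} posed the problem of describing $\VV_\ell$ and solved it when $K$ is basic. They let the group $G_0$ of characters of $K$ act on $\Irr(H_g)$ by tensor product, proved that $|\Stab_{G_0}(V)|\le\dim(V)^2$, and called $V$ maximally stable in the case of equality. Their main result \cite[Theorem B]{MWY} states that, for basic $K$, one has $\ell=|G_0|+1$ and $\VV_\ell$ consists of the central characters of the maximally stable modules.

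Huang, Mi, Qi and Wu \cite{HMQW} treated the more general case in which $K$ has the \emph{Chevalley property}, that is, tensor products of irreducible $K$-modules are semisimple. They showed that $\ell=\Sd(e)+1$, and that $g\in\VV_\ell$ exactly when $V\otimes V^*$ is semisimple for the modules $V\in\Irr(H_g)$. Under the same hypothesis, Huang, Qi, Wu and Zhu \cite{HQWZ} proved that $\VV_\ell$ is a closed subgroup of $G$, and that $\sqrt{D_\ell}$ is the smallest Hopf ideal $\mathfrak a$ of $C$ for which $H/\mathfrak aH$ has the Chevalley property.

These theorems restrict the identity fiber, and they describe $D_\ell$ up to radical. We address both points.
\medskip

\noindent
\textbf{Main Problem.} \emph{Compute the ideal $D_\ell$ itself, and determine what can be said about it for an arbitrary identity fiber.}

\subsection{Statements of the main results}
Denote by $S$ the antipode of $H$, and set
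\begin{equation}\label{JI}
J:=\big(S^2(h)-h\mid h\in H\big)\subseteq H,\qquad I:=C\cap J .
\end{equation}
The two-sided ideal $J$ is a Hopf ideal, and $H/J$ is the largest involutory quotient of $H$; for this standard construction see e.g.\ \cite[Definition 5.1]{BR}. To compute $J$, it suffices to let $h$ run over algebra generators of $H$. The Hopf ideal $I$ defines a closed subgroup $\Gamma\subseteq G$. Put
\[
\Kb:=H/(J+\mm_eH),\qquad N:=\dim\Kb,\qquad s:=\Sd(e)=\dim K/\rad K .
\]
By the Larson--Radford theorems, $\Kb$ is the largest semisimple quotient Hopf algebra of $K$. For $V\in\Irr(H)$, define
\[
\st(V):=\dim\{x\in V\otimes V^*\mid Jx=0\}=\dim\Hom_H(\Kb\otimes V,V),
\]
and call $V$ \emph{maximally stable} if $\st(V)=\dim(V)^2$. If $K$ is basic, then $\Kb\cong\bigoplus_{\chi\in G_0}\chi$ as a module. In that case $N=|G_0|$ and $\st(V)=|\Stab_{G_0}(V)|$, so the definition agrees with that of \cite{MWY}.

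The first two theorems make no assumption on $K$.

\begin{main}\label{A}
For every pair $(H,C)$ satisfying \textup{(FinHopf)}, the following hold:
\begin{enumerate}
\item[(a)] A module $V\in\Irr(H)$ is maximally stable if and only if $JV=0$. The fiber $H_g$ has such a module if and only if $g\in\Gamma$.
\item[(b)] The relation ``$V'$ is a direct summand of $\Kb\otimes V$'' is an equivalence relation on $\Irr(H_g)$, and
\[
\Sd(g)=N\sum_V\frac{\dim(V)^2}{\st(V)},
\]
where $V$ runs over representatives of the equivalence classes.
\item[(c)] For all $V\in\Irr(H)$, the integer $\st(V)$ divides $\dim(V)^2$.
\end{enumerate}
\end{main}

\begin{main}\label{B}
Let $(H,C,\tr)$ be any finitely generated Cayley--Hamilton Hopf algebra over $\kk$.
\begin{enumerate}
\item[(a)] All values of $\Sd$ are multiples of $N$; in particular, $\ell\equiv1\pmod N$. Moreover, $\Sd(\gamma g)=\Sd(g)=\Sd(g\gamma)$ for $\gamma\in\Gamma$ and $g\in G$.
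\item[(b)] There is an ideal $\mathfrak b$ of $C$ such that
\[
D_{s+1}=I\,\mathfrak b\quad\text{and}\quad I+\mathfrak b=C .
\]
Thus the smooth group $\Gamma$ is an open and closed subscheme of $\Spec C/D_{s+1}$.
\item[(c)] The orbit of $e$ under the left \textup{(}or right\textup{)} winding automorphisms of $H$ is a closed subgroup of finite index in $\Gamma$.
\item[(d)] If $\tr$ is the regular trace, then every ideal $D_k$ is invariant under left and right translations by $\Gamma$, and
\[
D_{\ell-1+j}=(D_\ell)^j\quad\text{for}\quad 1\le j\le N .
\]
\end{enumerate}
\end{main}

\noindent
\textbf{Remark.} By \cite[Theorem B(d)]{MWY}, the integral order $io(H)$ divides $|G_0|$ and satisfies $io(H)<\ell$. Since $G_0$ is the group of grouplike elements of $\Kb^*$, its order divides $N$ by \cite{NZ}. So Theorem \ref{B}(a) sharpens this inequality to $io(H)\mid\ell-1$.
\medskip

The third theorem identifies the Hopf algebras for which $\ell$ has the smallest value allowed by Theorem \ref{B}(a), and computes their lowest discriminant ideals.

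\begin{main}\label{C}
In the setting of Theorem \ref{B}, the following are equivalent:
\begin{enumerate}
\item[(i)] $K$ has the Chevalley property;
\item[(ii)] $s=N$;
\item[(iii)] $\ell=N+1$.
\end{enumerate}
When they hold, for instance when $K$ is basic, we have:
\begin{enumerate}
\item[(a)] The lowest discriminant ideal is
\[
D_\ell=MD_\ell=C\cap\big(S^2(h)-h\mid h\in H\big).
\]
It is a radical Hopf ideal, independent of the choice of $\tr$.
\item[(b)] For the regular trace, $D_{N+j}=MD_{N+j}=I^j$ for all $1\le j\le N$.
\item[(c)] The set $\VV_\ell=\Gamma$ is a finite union of orbits of the left winding automorphism group, and a single orbit if it is connected. All irreducible modules with central character in $\VV_\ell$ are maximally stable.
\end{enumerate}
\end{main}

Taking zero sets recovers \cite[Theorem B]{MWY} in characteristic $0$, the level found in \cite{HMQW}, and the subgroup theorem of \cite{HQWZ}. Part (a) also shows that the passage to the radical in \cite{HQWZ} is unnecessary. The range of $j$ in part (b) is sharp. Unlike \cite{MWY}, we do not treat large positive characteristic, where $D_\ell$ need not be radical. See Example \ref{ex:sharp} for both facts.

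One may ask whether $\VV_\ell$ is always a subgroup, or at least always contains $e$, or is smooth. The last theorem answers these questions negatively, and shows that in general there is no restriction on the scheme defined by $D_\ell$.

\begin{main}\label{D}
Let $\mathcal X$ be a nonempty affine scheme of finite type over $\kk$. There is a pair $(H,C)$ satisfying \textup{(FinHopf)}, with $H$ prime, pointed and free over $C$, and $G$ connected, such that for the regular trace
\[
\Spec C/D_\ell\cong\mathcal X\quad\text{and}\quad e\notin\VV_\ell .
\]
\end{main}

Section \ref{sec:back} collects background. Section \ref{sec:A} studies the equivariance of the regular trace and proves Theorem \ref{A}. Theorems \ref{B} and \ref{C} are proved in Section \ref{sec:BC}. Section \ref{sec:app} contains applications to quantum groups at roots of unity and the proof of Theorem \ref{D}.
\medskip

\noindent
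\textbf{Notation.} We write $\Delta(h)=h_1\otimes h_2$, omitting the summation sign, and denote the counit by $\ep$. The trace of a linear operator is $\Tr$, left multiplication by $a$ is $L_a$, and the Jacobson radical is $\rad$. The identity matrix of size $r$ is $1_r$.

\section{Background}\label{sec:back}
This section recalls the facts on Hopf algebras, traces and ideals of minors that will be used later.

\subsection{Hopf algebras}\label{sec:hopf}
We use the following results.
\begin{enumerate}
\item[(1)] (Cartier) Commutative Hopf algebras over $\kk$ are reduced. Hence $C$ and $C/I$ are regular rings.
\item[(2)] \cite{LR1,LR2} For a finite dimensional Hopf algebra over $\kk$, being semisimple, being cosemisimple and satisfying $S^2=\id$ are equivalent.
\item[(3)] \cite{NZ} A finite dimensional Hopf algebra is free over each Hopf subalgebra.
\item[(4)] \cite[Corollary 2]{Sk1} Under (FinHopf), the antipode of $H$ is bijective.
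\item[(5)] \cite[Theorems 3.5 and 4.2]{Sk2} Let $B$ be a finite dimensional right comodule algebra over a finite dimensional Hopf algebra $K$, with no costable ideals other than $0$ and $B$. If $M$ is a finite dimensional Hopf module in $\mathcal M_B^K$, then $M^{\oplus t}$ is a free $B$-module for some $t\ge1$.
\end{enumerate}
The algebra maps $\chi$ from $H$ to a commutative algebra form a group under convolution, with inverse $\chi\mapsto\chi S$. Therefore $\chi S^2=\chi$, and \emph{every such $\chi$ vanishes on $J$}. Also, applying $S$ to the antipode axioms gives
\begin{equation}\label{inv}
S(h_2)h_1\equiv h_2S(h_1)\equiv\ep(h)\pmod J .
\end{equation}

\subsection{Fiber algebras and traces}\label{sec:fib}
The coproduct makes $A:=H_g$ a $K$-bicomodule algebra, and $A\neq0$ by Nakayama's lemma. It is a bi-Galois object, cf.\ \cite[Section 2.1]{HQWZ}; that is, the maps
\begin{align}
A\otimes A&\to A\otimes K,& a\otimes b&\mapsto ab_1\otimes b_2,\label{gal1}\\
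A\otimes A&\to K\otimes A,& a\otimes b&\mapsto a_1\otimes a_2b\label{gal2}
\end{align}
are bijective. Indeed, the same formulas define bijections of $H\otimes H$. These are semilinear over the automorphisms $(g,h)\mapsto(g,gh)$ and $(g,h)\mapsto(gh,h)$ of $G\times G$, and one passes to fibers.

In particular, $\dim H_g=\dim K$ for all $g$. As $C$ is reduced, $H$ is a projective $C$-module of constant rank, and we have the \emph{regular trace}
\[
\tau:H\to C,\qquad\tau(h):=\Tr_C(L_h).
\]

A $C$-linear map $\tr:H\to C$ with $\tr(ab)=\tr(ba)$ is \emph{Cayley--Hamilton of degree $n$} if $\tr(1)=n$ and each $a\in H$ is a root of the monic polynomial of degree $n$ obtained from $\tr(a),\dots,\tr(a^n)$ by Newton's formulas. The regular trace is Cayley--Hamilton of degree $\dim K$, see \cite{HMQW}. Conversely, every finitely generated Cayley--Hamilton Hopf algebra satisfies (FinHopf), by \cite[Theorem 4.5]{DP}.

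A Cayley--Hamilton trace induces traces $\tr_g:H_g\to\kk$, and
\begin{equation}\label{rad}
\text{the kernel of the form $\tr_g(ab)$ on $H_g$ is $\rad H_g$.}
\end{equation}
Indeed, this kernel is an ideal whose elements satisfy $a^n=0$, so it lies in $\rad H_g$. Its codimension is $\Sd(g)$ by \eqref{BY}.

\subsection{Ideals of minors}\label{sec:minors}
For a square matrix $X$ over a commutative ring, let $I_k(X)$ be the ideal of its $k\times k$ minors, with $I_0(X):=(1)$. Write $X\sim Y$ if $Y=PXQ$ for invertible $P$ and $Q$. This relation preserves the ideals $I_k$, and
\begin{equation}\label{sum}
I_k(X\oplus Y)=\textstyle\sum_{i=0}^k I_i(X)I_{k-i}(Y).
\end{equation}
Over a local ring, call the rank $r$ of $X$ over the residue field its \emph{residual rank}. Then $X\sim1_r\oplus X'$, where the entries of $X'$ lie in the maximal ideal, and $I_{r+j}(X)=I_j(X')$.

Let $R_g$ be the completion of $C$ at $\mm_g$. Two ideals of $C$ coincide if their extensions to all the rings $R_g$ do. Let $X_g$ be a Gram matrix of the form $\tr(ab)$ on the free $R_g$-module $H\otimes_CR_g$. It has residual rank $\Sd(g)$, and $MD_kR_g=I_k(X_g)$. The next lemma, a consequence of classical invariant theory, allows us to use $D_k$ and $MD_k$ interchangeably.

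\begin{lemma}\label{DMD}
For every $\kk$-algebra with trace, $D_k=MD_k$ for all $k$.
\end{lemma}
\begin{proof}
Let $U:=\kk^{2k}$ and consider the $GL(U)$-equivariant map
\[
\Lambda^kU\otimes\Lambda^kU\to\mathrm{Sym}^k(\mathrm{Sym}^2U),\quad
(u_1\wedge\dots\wedge u_k)\otimes(v_1\wedge\dots\wedge v_k)\mapsto\det[u_i\cdot v_j].
\]
The source is multiplicity free, with highest weights $(2^{k-i},1^{2i})$. All highest weights of the target have even parts \cite[Section 2.3]{We}. So the image is irreducible. It is therefore spanned by the elements $\det[u_i\cdot u_j]$, since these span a nonzero submodule. Now send a basis of $U$ to $a_1,\dots,a_k,b_1,\dots,b_k$ and specialize $u\cdot v$ to $\tr(uv)$.
\end{proof}

\section{Equivariance of the regular trace and Theorem A}\label{sec:A}
In this section we show that the regular trace is compatible with the coaction of $H/J$, and use this to decompose the fibers over their $\Kb$-coinvariants. The use of invariant traces for involutory Hopf algebras, in Sections \ref{sec:max} and \ref{sec:equi}, follows an idea from Linchenko's work on the stability of the Jacobson radical \cite{Li}.

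\subsection{Maximally stable modules}\label{sec:max}
\begin{proposition}\label{max}
A module $V\in\Irr(H)$ is maximally stable if and only if $JV=0$. The central characters of these modules are exactly the elements of $\Gamma$.
\end{proposition}
\begin{proof}
If $JV=0$, then the Hopf ideal $J$ annihilates $V\otimes V^*$.

Conversely, suppose that $J(V\otimes V^*)=0$. Let $\rho$ be the action on $V$, and $\alpha$ the action on $V\otimes V^*=\End V$, so that $\alpha(h)x=\rho(h_1)x\rho(Sh_2)$. As operators on $\End V$,
\[
L_{\alpha(h)x}=\alpha(h_1)L_x\,\alpha(Sh_2).
\]
By \eqref{inv}, this operator has trace $\ep(h)\Tr L_x$. Since $\Tr L_x=\dim(V)\Tr x$, we get $\Tr\big(x\rho(S(h_2)h_1)\big)=\ep(h)\Tr x$ for all $x$. Thus $\rho(S(h_2)h_1)=\ep(h)$. In $H$ we always have $S^2(h_2)S(h_1)=\ep(h)$. Evaluating $\rho\big(S^2(h_3)S(h_2)h_1\big)$ by these two identities gives $\rho(S^2h)=\rho(h)$, so $JV=0$.

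If $JV=0$, then the central character of $V$ vanishes on $I$. On the other hand, $H/J$ is a faithful finite $C/I$-module. Its fiber at each $\gamma\in\Gamma$ is therefore nonzero and has an irreducible module.
\end{proof}

\subsection{An equivariance formula}\label{sec:equi}
Fix a nonzero finite dimensional representation $\rho:H\to\End W$ such that $\rho(J)=0$ and $C$ acts by a character $\gamma$. Denote by $\sigma_\gamma(c):=\gamma(c_1)c_2$ the automorphism of $C$ given by left translation by $\gamma$, and consider the algebra map
\[
\Phi:H\to\End W\otimes H,\qquad\Phi(h):=\rho(h_1)\otimes h_2 .
\]
By the antipode axiom and \eqref{inv},
\begin{equation}\label{span}
1\otimes h=(\rho(Sh_1)\otimes1)\,\Phi(h_2)=\Phi(h_2)\,(\rho(Sh_1)\otimes1).
\end{equation}

\begin{lemma}\label{equi}
For all $h\in H$, we have $\rho(h_1)\otimes\tau(h_2)=\id_W\otimes\,\sigma_\gamma(\tau(h))$.
\end{lemma}
\begin{proof}
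View $W\otimes H$ as a projective $C$-module through the second factor. The map $\Psi(w\otimes a):=a_1w\otimes a_2$ is $\sigma_\gamma$-semilinear. By \eqref{inv}, it has the inverse $w\otimes a\mapsto S(a_1)w\otimes a_2$. Moreover, $\Phi(h)\Psi=\Psi(\id\otimes L_h)$.

For $x\in\End W$, let $T$ be the $C$-linear operator $(x\otimes1)\Phi(h)$ on $W\otimes H$. Then
\[
\Tr(x\rho(h_1))\,\tau(h_2)=\Tr_C(T)=\sigma_\gamma\big(\Tr_C(\Psi^{-1}T\Psi)\big).
\]
Writing $b:=ha$, we have $\Psi^{-1}T\Psi(w\otimes a)=\rho(Sb_2)x\rho(b_1)w\otimes b_3$. The partial trace of this operator over $W$ is
\[
a\mapsto\Tr\big(x\rho(b_1S(b_2))\big)\,b_3=\Tr(x)\,ha .
\]
Hence $\Tr_C(\Psi^{-1}T\Psi)=\Tr(x)\tau(h)$. As $x$ is arbitrary, the lemma follows.
\end{proof}

Equip $\End W\otimes H$ with the form $\langle u,v\rangle:=(\Tr\otimes\tau)(uv)$. The lemma gives
\begin{equation}\label{form}
\big\langle(x\otimes1)\Phi(a),\,\Phi(b)(y\otimes1)\big\rangle=\Tr(xy)\,\sigma_\gamma(\tau(ab)).
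\end{equation}
For $J=0$, the next statement reduces to the Chevalley property of involutory $H$, proved in \cite{HMQW}.

\begin{corollary}\label{ss}
For every $V\in\Irr(H_g)$, the module $W\otimes V$ is semisimple.
\end{corollary}
\begin{proof}
The map $\Phi$ descends to $H_{\gamma g}\to\End W\otimes H_g$. Let $a\in\rad H_{\gamma g}$. By \eqref{rad} and \eqref{form}, $\Phi(a)$ is orthogonal to all the elements $\Phi(b)(y\otimes1)$, and these span $\End W\otimes H_g$ by \eqref{span}. Using \eqref{rad} again, we find $\Phi(a)\in\End W\otimes\rad H_g$. So $a$ annihilates $W\otimes V$.
\end{proof}

\subsection{The subalgebra of coinvariants}
Let $\pi$ denote the projections of $H$ and $K$ to $\Kb$. Since $\Kb$ is cosemisimple, there is a two-sided integral $\lambda\in\Kb^*$ with $\lambda(1)=1$. Set
\[
B:=\{h\in H\mid\pi(h_1)\otimes h_2=1\otimes h\},\qquad E(h):=\lambda(\pi(h_1))\,h_2 .
\]
Then $B$ is a $C$-subalgebra of $H$, and $E$ is a $B$-bimodule projection of $H$ onto $B$. So $B$ is projective over $C$, and $B_g:=B/\mm_gB$ is the subalgebra $E(H_g)$ of $H_g$. Lemma \ref{equi} for the regular module $W=\Kb$ reads $\pi(h_1)\otimes\tau(h_2)=1\otimes\tau(h)$. Therefore
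\begin{equation}\label{tauE}
\tau\circ E=\tau .
\end{equation}

\begin{proposition}\label{free}
For every $g\in G$, the algebra $A:=H_g$ is a free right $B_g$-module of rank $N$. For each basis $y_1,\dots,y_N$, there are $x_1,\dots,x_N\in A$ with $E(x_iy_j)=\delta_{ij}$.
\end{proposition}
\begin{proof}
The transpose of $E:K\to K$ is left multiplication by $\lambda$ on $K^*$. Since $K^*$ is free over $\Kb^*$ and $\dim\lambda\Kb^*=1$, we have $\dim B_e=(\dim K)/N$. The bijection \eqref{gal2} commutes with $E\otimes\id$, so
\begin{equation}\label{dimB}
\dim B_g=\dim B_e=(\dim A)/N .
\end{equation}

The two coactions on $A$ commute, so $B_g$ is a right $K$-comodule subalgebra. Let $\mathfrak c$ be a nonzero costable ideal of $B_g$. Then $M:=\mathfrak cA$ is a costable right ideal of $A$. The bijection \eqref{gal1} maps $M\otimes A$ into $M\otimes K$, and onto it by dimension. For $0\ne m\in M$, the image of $1\otimes m$ lies in $M\otimes K$. Hence $1\otimes m\in M\otimes A$, which forces $1\in M$. Applying $E$ gives $1\in\mathfrak c$.

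Thus fact (5) of Section \ref{sec:hopf} applies to $A\in\mathcal M_{B_g}^K$. Together with \eqref{dimB}, it gives $A^{\oplus t}\cong B_g^{\oplus tN}$ for some $t\geq1$. By the Krull--Schmidt theorem, $A\cong B_g^{\oplus N}$.

Let $u\in K$ be a lift of the integral of $\Kb$ on which $\lambda$ takes the value $1$. Then $\lambda(\pi(ku))=\ep(k)$ for $k\in K$. If $\sum p\otimes q$ is the preimage of $u\otimes1$ under \eqref{gal2}, then for $a\in A$,
\[
\textstyle\sum E(ap)q=\sum\lambda(\pi(a_1p_1))\,a_2p_2q=\lambda(\pi(a_1u))\,a_2=a .
\]
So the map $A\to\Hom_{B_g}(A,B_g)$, $a\mapsto E(a\,-)$, is injective. It is bijective by dimension, which provides the elements $x_i$.
\end{proof}

\subsection{Proof of Theorem A}
Part (a) is Proposition \ref{max}.

(b) We use Perron--Frobenius theory, as is done in \cite{HMQW} when $K$ has the Chevalley property. The modules $\Kb\otimes V$ are semisimple by Corollary \ref{ss}. For $V,V'\in\Irr(H_g)$, let $F(V,V')$ be the multiplicity of $V'$ in $\Kb\otimes V$. The module $\Kb$ is self-dual, has the trivial module as a summand, and satisfies $\Kb\otimes\Kb\cong\Kb^{\oplus N}$. These three facts show, respectively, that $F$ is symmetric, that its diagonal entries are positive, and that $F^2=NF$. Hence $F(V,V')>0$ defines an equivalence relation.

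On an equivalence class $O$, the matrix $F/N$ is a symmetric idempotent with positive entries, and it fixes the vector $(\dim V)_{V\in O}$. By Perron's theorem its eigenvalue $1$ is simple, so it is the orthogonal projection onto that vector. Since $F(V,V)=\st(V)$, the diagonal entries give
\begin{equation}\label{orbit}
\sum_{V'\in O}\dim(V')^2=\frac{N\dim(V)^2}{\st(V)}\quad\text{for all }V\in O .
\end{equation}
Summing over the classes proves (b).

(c) Let $\mathfrak o\subseteq H_g$ be the common annihilator of the modules in $O$. An element $a\in\mathfrak o$ annihilates $\Kb\otimes V$ for all $V\in O$, so $\pi(a_1)\otimes a_2\in\Kb\otimes\mathfrak o$. Hence $E(\mathfrak o)\subseteq\mathfrak o$. By Proposition \ref{free}, every $a\in H_g$ equals $\sum_jy_jE(x_ja)$, and therefore $\mathfrak o=\bigoplus_{j=1}^Ny_j(\mathfrak o\cap B_g)$. So $N$ divides $\dim H_g/\mathfrak o$, which is the left side of \eqref{orbit}. \qed

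\section{The local structure of the trace form and Theorems B and C}\label{sec:BC}
In this section we prove two theorems on discriminant ideals, the first for the regular trace and the second for an arbitrary one. Theorems \ref{B} and \ref{C} are then deduced from them.

\subsection{First theorem: the regular trace}
\begin{theorem}\label{reg}
Let $\tr=\tau$.
\begin{enumerate}
\item[(a)] Every $D_k$ is invariant under left and right translations by $\Gamma$.
\item[(b)] If $D_k(B)$ are the discriminant ideals of $(B,C,\tau|_B)$, with $D_0(B):=C$, then
\[
D_k=\sum_{k_1+\dots+k_N=k}D_{k_1}(B)\cdots D_{k_N}(B).
\]
\item[(c)] For $g\in G$ and $1\le j\le N$, we have $D_{\Sd(g)+j}R_g=(D_{\Sd(g)+1}R_g)^j$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $\gamma\in\Gamma$, and choose a maximally stable module $W$ with central character $\gamma$. Put $d:=\dim W$. The maps
\[
x\otimes a\mapsto(x\otimes1)\Phi(a)\quad\text{and}\quad y\otimes b\mapsto\Phi(b)(y\otimes1)
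\]
are $\sigma_\gamma$-semilinear endomorphisms of the Noetherian $C$-module $\End W\otimes H$. They are surjective by \eqref{span}, hence bijective.

Let $\mathcal T$ be the cokernel of the map $H\to\Hom_C(H,C)$ given by the trace form, and let $\mathcal T'$ be its base change along $\sigma_\gamma$. For $k\le\dim K$ the ideals $D_k$ are the Fitting ideals of $\mathcal T$, and for larger $k$ they vanish. The form $\Tr(xy)$ is nondegenerate, so the corresponding cokernel for $\langle\,,\rangle$ is $\mathcal T^{\oplus d^2}$. Thus \eqref{form} gives $\mathcal T^{\oplus d^2}\cong(\mathcal T')^{\oplus d^2}$.

The Krull--Schmidt theorem holds for finite modules over the complete local rings $R_g$. Hence $\mathcal T\otimes_CR_g\cong\mathcal T'\otimes_CR_g$ for all $g$, and $\sigma_\gamma(D_k)=D_k$. For right translations, apply this to $H^{\mathrm{cop}}$. Its antipode is $S^{-1}$, and it has the same $J$ and $\tau$.

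(b) Put $\widehat H:=H\otimes_CR_g$ and $\widehat B:=B\otimes_CR_g$. Lift the elements $x_i,y_j$ of Proposition \ref{free} to $\widehat H$. The matrix $[E(x_iy_j)]\in M_N(\widehat B)$ is congruent to $1_N$ modulo $\mm_g$, so it is invertible. Multiplying the column $(x_i)$ by its inverse, we may assume that $E(x_iy_j)=\delta_{ij}$ in $\widehat B$.

Let $\{b_p\}$ be an $R_g$-basis of $\widehat B$. Applying $E(-\,y_j)$ and $E(x_i\,-)$ shows that each of the families $\{b_px_i\}$ and $\{y_jb_q\}$ is linearly independent modulo $\mm_g$. By \eqref{dimB} and Nakayama's lemma, both are bases of $\widehat H$. By \eqref{tauE},
\[
\tau(b_px_i\,y_jb_q)=\tau\big(b_pE(x_iy_j)b_q\big)=\delta_{ij}\,\tau(b_pb_q).
\]
So $X_g\sim Y^{\oplus N}$ with $Y:=[\tau(b_pb_q)]$. Now (b) follows from \eqref{sum} and Lemma \ref{DMD}.

(c) Write $Y\sim1_r\oplus Y'$ as in Section \ref{sec:minors}. Then $\Sd(g)=Nr$ and $D_{Nr+j}R_g=I_j((Y')^{\oplus N})$. This ideal is contained in $I_1(Y')^j$. For $j\le N$ it also contains $I_1(Y')^j$, by \eqref{sum}.
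\end{proof}

The function $\Sd$ does not depend on a trace. Therefore Theorem \ref{reg}(a) and \eqref{BY} imply that
\begin{equation}\label{biinv}
\Sd(\gamma g)=\Sd(g)=\Sd(g\gamma)\quad\text{for all }\gamma\in\Gamma,\ g\in G .
\end{equation}
In particular, $\Sd$ takes the constant value $s$ on $\Gamma$. Since $I$ is radical, we obtain for every Cayley--Hamilton trace
\begin{equation}\label{incl}
D_{s+1}\subseteq I .
\end{equation}

\subsection{Second theorem: an arbitrary trace}
Let $\tr$ be any Cayley--Hamilton trace, and let $\kk[\theta]$, with $\theta^2=0$, be the ring of dual numbers. We show that the tangent vectors to $\Spec C/D_{s+1}$ at points of $\Gamma$ come from infinitesimal characters of $H$.

\begin{lemma}\label{tangent}
Let $\gamma\in\Gamma$, and let $\varphi=\gamma+\theta\xi:C\to\kk[\theta]$ be an algebra map vanishing on $D_{s+1}$. Then there is an algebra map $\chi:H\to\kk[\theta]$ such that $\varphi$ is the convolution product $\chi|_C*\gamma$.
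\end{lemma}
\begin{proof}
The algebra $H_\varphi:=H\otimes_{C,\varphi}\kk[\theta]$ is free over $\kk[\theta]$. Its trace form has residual rank $s$, and its minors of size $s+1$ vanish. So its Gram matrix is equivalent to $1_s\oplus0$. The kernel $\mathfrak n$ of the form is an ideal. It follows that $Q:=H_\varphi/\mathfrak n$ is free over $\kk[\theta]$, and that $\mathfrak n$ reduces modulo $\theta$ to the kernel of the form on $H_\gamma$. By \eqref{rad},
\[
Q/\theta Q\cong H_\gamma/\rad H_\gamma .
\]
Wedderburn's principal theorem provides a subalgebra of $Q$ complementary to $\theta Q$. Hence $Q\cong(H_\gamma/\rad H_\gamma)\otimes\kk[\theta]$ as $\kk[\theta]$-algebras.

By Proposition \ref{max}, there is an irreducible representation $\rho:H\to\End W$ with central character $\gamma$ and $\rho(J)=0$. Through $Q$, it lifts to an algebra map
\[
\rho+\theta\rho':H\to\End W\otimes\kk[\theta],\quad\text{with}\quad\rho'(c)=\xi(c)\id_W\text{ for }c\in C .
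\]
Set $f(h):=\rho'(h_1)\rho(Sh_2)$. From $\rho'(ab)=\rho'(a)\rho(b)+\rho(a)\rho'(b)$ we get
\[
f(ab)=f(a)\ep(b)+\rho(a_1)f(b)\rho(Sa_2).
\]
By \eqref{inv}, the last term has trace $\ep(a)\Tr f(b)$. Thus $\delta:=(\dim W)^{-1}\Tr f$ satisfies $\delta(ab)=\delta(a)\ep(b)+\ep(a)\delta(b)$, and $\chi:=\ep+\theta\delta$ is an algebra map. For $c\in C$ we have $\delta(c)=\xi(c_1)\gamma(Sc_2)$, which says that $\chi|_C=\varphi*\gamma^{-1}$.
\end{proof}

\begin{theorem}\label{local}
For every $\gamma\in\Gamma$, the ideals $D_{s+1}$ and $I$ have the same localization at $\mm_\gamma$.
\end{theorem}
\begin{proof}
By \eqref{incl}, there is a surjection of local rings
\[
(C/D_{s+1})_{\mm_\gamma}\to(C/I)_{\mm_\gamma}.
\]
In Lemma \ref{tangent}, the map $\chi$ vanishes on $J$ because $\kk[\theta]$ is commutative. So both $\chi|_C$ and $\gamma$ vanish on the coideal $I$, and hence so does $\varphi$. This shows that the two local rings have the same tangent space.

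The target is regular. Hence the Krull dimension of the source is at least its embedding dimension, so the source is a regular local ring of the same dimension as the target. In particular it is a domain, and the kernel is zero.
\end{proof}

\subsection{Proof of Theorem B}
(a) Combine Theorem \ref{A}(b)--(c) with \eqref{biinv}.

(b) Let $\mathfrak b$ be the annihilator of the finite $C$-module $I/D_{s+1}$. By Theorem \ref{local}, the support of this module does not meet $\Gamma$, so $I+\mathfrak b=C$. Then $I\mathfrak b\subseteq D_{s+1}\subseteq I\cap\mathfrak b=I\mathfrak b$.

(c) The characters of $H$ form an affine algebraic group $G(H^\circ)$, whose coordinate ring is the abelianization of $H$. Restriction to $C$ is a homomorphism $G(H^\circ)\to\Gamma$, with closed image $\Omega$. A winding automorphism $h\mapsto\chi(h_1)h_2$ restricts on $C$ to translation by $\chi|_C$. So the left winding orbits in $G$ are the cosets $\Omega g$, and similarly the right ones are the cosets $g\Omega$, as noted in \cite{HMQW}.

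By \eqref{incl} and Lemma \ref{tangent} with $\gamma=e$, the map $\mathrm{Lie}\,G(H^\circ)\to\mathrm{Lie}\,\Gamma$ is onto. Therefore $\dim\Omega=\dim\Gamma$, and $\Omega$ has finite index in $\Gamma$.

(d) The invariance is Theorem \ref{reg}(a). We check the formula in each $R_g$. If $\Sd(g)=\ell-1$, it is Theorem \ref{reg}(c). Otherwise $\Sd(g)\ge\ell-1+N$ by part (a), and both sides extend to the unit ideal. \qed

\subsection{Proof of Theorem C}
If (i) holds, then $\Delta(\rad K)\subseteq\rad K\otimes K+K\otimes\rad K$, so $\rad K$ is a Hopf ideal. Then $K/\rad K$ is the largest semisimple quotient Hopf algebra $\Kb$, which gives (ii). If (ii) holds, then every irreducible $K$-module is a $\Kb$-module, which gives (i). Since $\Sd\ge N$, (ii) also implies (iii).

Suppose that $\Sd(g)=N$ for some $g$. By Theorem \ref{A}(b), $\Irr(H_g)$ is a single equivalence class and all its members are maximally stable. Then $g\in\Gamma$ by Theorem \ref{A}(a), and $s=\Sd(g)=N$ by \eqref{biinv}. Thus (iii) implies (ii). Under these conditions, the same argument and \eqref{biinv} show that $\VV_\ell=\Gamma$.

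Now $D_\ell=D_{s+1}$ and $I$ have the same zero set $\Gamma$, and they agree at every point of it by Theorem \ref{local}. With Lemma \ref{DMD}, this proves (a). Part (b) follows from (a) and Theorem \ref{B}(d). Part (c) follows from the previous paragraph and Theorem \ref{B}(c). \qed

\section{Applications}\label{sec:app}
We first apply the results to quantum groups, and then construct the Hopf algebras in Theorem \ref{D}. All traces in this section are regular traces.

\subsection{Quantum groups at roots of unity}
Let $\mathbf G$ be a simply connected complex simple group of rank $r$, with Lie algebra $\mathfrak g$ and maximal torus $T$. Let $\epsilon$ be a root of unity of odd order $l>1$, prime to $3$ in type $G_2$. Consider the quantum Borel algebra $\mathcal U_\epsilon(\mathfrak g)^{\geq}$ and the quantized function algebra $\OO_\epsilon(\mathbf G)$. Their standard central Hopf subalgebras are the coordinate rings of a Borel subgroup and of $\mathbf G$, respectively.

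By \cite[Theorems 5.5 and 5.7]{MWY}, in both cases the identity fiber is basic, $\ell=l^r+1$ and $\VV_\ell=T$. Theorem \ref{C} gives the following.

\begin{corollary}
For each of these two Hopf algebras, let $I_T\subset C$ be the vanishing ideal of $T$. Then
\[
D_{l^r+j}=MD_{l^r+j}=I_T^{\,j}\quad\text{for all}\quad1\le j\le l^r .
\]
For $\mathcal U_\epsilon(\mathfrak g)^{\geq}$, the ideal $I_T$ is generated by the powers $E_\alpha^l$ of the positive root vectors.
\end{corollary}

Theorem \ref{B} also applies to the full De Concini--Kac algebra $\mathcal U_\epsilon(\mathfrak g)$, with $C$ generated by the elements $E_\alpha^l,F_\alpha^l,K_i^{\pm l}$. Here $S^2$ fixes $K_i$ and multiplies $E_i$ and $F_i$ by scalars different from $1$. So $J$ is generated by the $E_i$ and $F_i$, and $I=(E_\alpha^l,F_\alpha^l,K_i^{2l}-1)$. The $2^r$ zeros of $I$ are therefore reduced isolated points of $\Spec C/D_{s+1}$.

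\subsection{Hopf algebras of Clifford type}\label{sec:cl}
Let $\beta$ be a symmetric $n\times n$ matrix over a commutative $\kk$-algebra $Z$. The Clifford algebra $\Cl(\beta)$ is the $Z$-algebra with generators $v_i$ and relations $v_iv_j+v_jv_i=2\beta_{ij}$. It is free of rank $2^n$ over $Z$. Write $\Lambda\beta:=\bigoplus_{i=0}^n\Lambda^i\beta$.

\begin{lemma}\label{cliff}
The Gram matrix of the regular trace form of $\Cl(\beta)$ over $Z$ is equivalent to $\Lambda\beta$.
\end{lemma}
\begin{proof}
Use the basis of antisymmetrized products $v_P$, for $P\subseteq\{1,\dots,n\}$. We claim that $\tau(v_Pv_{P'})$ equals $2^n(-1)^{i(i-1)/2}\det\beta_{P,P'}$ if $|P|=|P'|=i$, and is $0$ if $|P|\ne|P'|$. This is a polynomial identity in the entries of $\beta$, so we may take $Z=\kk$. Both sides are multilinear and alternating in each of the two groups of vectors, so we may use an orthogonal basis. There the claim is immediate, since $\tau(v_P)=0$ for $P\ne\varnothing$.
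\end{proof}

Now let $Z$ be a commutative Hopf algebra, $w\in Z$ a grouplike element, and $q$ a symmetric matrix over $Z$ with $\Delta(q_{ij})=q_{ij}\otimes1+w\otimes q_{ij}$. Put
\[
H(w,q):=\Cl\big((w)\oplus q\big),
\]
with generators $v_0,v_1,v_2,\dots$, where $v_0^2=w$. This is a Hopf algebra containing $Z$ as a central Hopf subalgebra, in which $v_0$ is grouplike and, for $i\ge1$,
\[
\Delta(v_i)=v_i\otimes1+v_0\otimes v_i,\qquad\ep(v_i)=0,\qquad S(v_i)=-v_0^{-1}v_i .
\]
Indeed, $v_0$ anticommutes with the other generators. So these formulas send $v_iv_j+v_jv_i$ to $2q_{ij}\otimes1+w\otimes2q_{ij}$ under $\Delta$, and to $-2w^{-1}q_{ij}=S(2q_{ij})$ under $S$. The relations involving $v_0$ are clearly preserved.

The same formulas make any tensor product over $Z$ of such algebras a Hopf algebra.

\begin{example}\label{ex:sharp}
Let $C=Z=\kk[t]$ with $t$ primitive, and $H=H(1,t)$. Then $K$ is Sweedler's algebra, $N=2$ and $I=(t)$. The Gram matrix is equivalent to $\diag(1,1,t,t)$. So $D_3=I$ and $D_4=I^2$, but $D_5=0\ne I^3$. Hence the range in Theorem \ref{C}(b) cannot be enlarged.

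Over a field of characteristic $p\geq5$, the element $t^p$ is primitive. The Hopf algebra $H(1,t^p)$ then satisfies the hypotheses of \cite[Theorem B]{MWY}, and its lowest discriminant ideal $D_3=(t^p)$ is not radical.
\end{example}

\begin{example}\label{ex:64}
Let $Z=\kk[z]/(z^2-1)$ with $z$ grouplike, and let $L:=H(z,1-z)$, of dimension $8$. Its fibers at $z=1$ and $z=-1$ have $\Sd=2$ and $\Sd=4$. Take $H:=L\otimes L$, and let $C$ be spanned by $1$ and $z\otimes z$. Then $G$ has two points. The function $\Sd$ equals $2\cdot2+4\cdot4=20$ at the identity and $2\cdot4+4\cdot2=16$ at the other point. Thus $e\notin\VV_\ell$.
\end{example}

\subsection{Proof of Theorem D}
We encode $\mathcal X$ as the locus of minimal rank of a family of quadratic forms. We then use many copies of the mechanism in Example \ref{ex:64} to place the minimum of $\Sd$ on that locus.

Write $\mathcal X=\Spec\kk[t]/\mathfrak a$, where $t=(t_1,\dots,t_m)$ and $\mathfrak a=(f_1,\dots,f_c)$ with all $f_i\ne0$ and $c\geq0$. Put $F:=\diag(f_1,\dots,f_c)$.
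\smallskip

\emph{Step 1: linearization.} We use Higman's trick \cite{Hi}. Suppose that an entry of a square matrix over $\kk[t]$ has the form $f+uv$, where $uv$ is one of its terms and $u,v$ are nonconstant. Adjoin a block $(1)$ and apply the elementary operations that give
\[
\begin{pmatrix}f+uv&0\\0&1\end{pmatrix}\sim\begin{pmatrix}f&u\\-v&1\end{pmatrix}.
\]
This lowers the sum of $(\deg-1)$ over all nonconstant terms of all entries. After finitely many steps, we obtain a matrix $M\sim F\oplus1_a$ with entries of degree at most $1$. Set
\[
Q(t):=(1)\oplus\begin{pmatrix}0&M\\M^{\mathsf T}&0\end{pmatrix}\sim1_b\oplus F\oplus F,\qquad b:=2a+1 .
\]
The matrix $Q$ is symmetric, of odd size, and has nonzero determinant. Also, $I_b(Q)=(1)$ and $I_{b+1}(Q)=\mathfrak a$.
\smallskip

\emph{Step 2: the Hopf algebra.} Choose $r\ge1$ with $20^r>2^b16^r$. Let
\[
Z:=\kk[t,z^{\pm1},y_1^{\pm1},\dots,y_r^{\pm1}]\ \supset\ C:=\kk[t,z^{\pm1},y_1^{\pm2},\dots,y_r^{\pm2}],
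\]
where $z$ and the $y_i$ are grouplike and $\Delta(t_i)=t_i\otimes1+z\otimes t_i$. The matrix
\[
q:=\tfrac12(1-z)\,Q(0)+\big(Q(t)-Q(0)\big)
\]
satisfies the condition of Section \ref{sec:cl} with $w=z$, and it specializes to $Q(t)$ at $z=-1$. With all tensor products taken over $Z$, define
\[
H:=H(z,q)\otimes\bigotimes_{i=1}^r\Big(H(y_i,1-y_i)\otimes H(zy_i,1-zy_i)\Big).
\]
This Hopf algebra is free of finite rank over $Z$, hence over $C$. It is pointed, being generated by grouplike and skew primitive elements. The group $G$ is connected, since $C$ is a domain.

Each tensor factor is the Clifford algebra of a matrix of even size with nonzero determinant. So $H$ becomes central simple over the fraction field of $Z$. As $H$ is free over $Z$, it is prime.
\smallskip

\emph{Step 3: the zero set.} Fix $g\in G$, and choose square roots $\eta_i\in R_g$ of the units $y_i^2\in C$. Then $Z\otimes_CR_g$ is a product of $2^r$ copies of $R_g$, given by $y_i\mapsto\pm\eta_i$. The algebra $H\otimes_CR_g$ splits accordingly, and Lemma \ref{cliff} gives
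\begin{equation}\label{gram}
X_g\sim\bigoplus_{y_i=\pm\eta_i}\Lambda\big((z)\oplus q\big)\otimes\bigotimes_{i=1}^r\Big(\Lambda\diag(y_i,1-y_i)\otimes\Lambda\diag(zy_i,1-zy_i)\Big).
\end{equation}
Put $\nu(1):=2$, and $\nu(y):=4$ for $y\ne1$. Taking residual ranks, we obtain
\begin{gather*}
\Sd(g)=2^{1+\rk q(g)}\prod_{i=1}^r\mu\big(z(g),\eta_i(g)\big),\\
\text{where}\quad\mu(z,y):=\nu(y)\nu(zy)+\nu(-y)\nu(-zy).
\end{gather*}
The values of $\mu$ are as follows:
\begin{itemize}
\item if $z=1$, then $\mu\in\{20,32\}$;
\item if $z\ne\pm1$, then $\mu\in\{24,32\}$;
\item if $z=-1$, then $\mu=16$ for $y^2=1$, and $\mu=32$ otherwise.
\end{itemize}
If $z(g)\ne-1$, it follows that $\Sd(g)\ge2\cdot20^r>2^{b+1}16^r$. If $z(g)=-1$, then $\Sd(g)\ge2^{b+1}16^r$, with equality exactly when $\mathfrak a$ and all $y_i^2-1$ vanish at $g$. Such points exist, because $\mathcal X\ne\varnothing$. Hence $\ell=2^{b+1}16^r+1$, and $\VV_\ell$ is the zero set of
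\[
\mathfrak a':=\mathfrak aC+(z+1,\ y_1^2-1,\dots,y_r^2-1).
\]
In particular, $e\notin\VV_\ell$.
\smallskip

\emph{Step 4: the ideal.} For a square matrix $X$ over $R_g$ of residual rank $k$, put $\dd(X):=I_{k+1}(X)$. In the normal form $X\sim1_k\oplus X'$ of Section \ref{sec:minors}, this is the ideal generated by the entries of $X'$. Consequently, for $X$ and $Y$ of positive residual rank,
\[
\dd(\Lambda X)=\dd(X)\quad\text{and}\quad\dd(X\oplus Y)=\dd(X\otimes Y)=\dd(X)+\dd(Y).
\]
Let $g\in\VV_\ell$, and choose the roots with $\eta_i(g)=1$. The $2\times2$ diagonal matrices in \eqref{gram} are invertible, and so have $\dd=0$, except for $\diag(\eta_i,1-\eta_i)$ and $\diag(-z\eta_i,1+z\eta_i)$. Therefore
\[
D_\ell R_g=\dd(X_g)=I_{b+1}(q)R_g+\sum_{i=1}^r(1-\eta_i,\ 1+z\eta_i).
\]
Since $1+\eta_i$ is a unit, the last sum is generated by $z+1$ and the elements $y_i^2-1$. Modulo $z+1$, the ideal $I_{b+1}(q)$ is generated by $\mathfrak a$. Thus $D_\ell R_g=\mathfrak a'R_g$.

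For $g\notin\VV_\ell$, both ideals extend to $R_g$. Hence $D_\ell=\mathfrak a'$, and $C/D_\ell\cong\kk[t]/\mathfrak a$. \qed

\end{document}
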